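\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of singularity for random $\beta$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a non-integer $\beta>1$ and $0<p<1$. Dajani and de Vries proved that the measure of maximal entropy of the random $\beta$-transformation $K_\beta$ is singular with respect to $m_p\otimes\lambda$, the product of a Bernoulli measure and Lebesgue measure. Their proof first constructs an absolutely continuous invariant measure, bounds its density from below and shows that it is ergodic. We give a proof that needs none of these steps. It consists of one change of variables, the zero--one law and the inequality $1<(\lfloor\beta\rfloor+1)/\beta<2$. In an independent section we also prove, by direct computation, that the absolutely continuous invariant measure exists, is unique and is equivalent to $m_p\otimes\lambda$.
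\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\beta>1$ is a non-integer and $0<p<1$. Put
$$b=\lfloor\beta\rfloor,\qquad M=\frac{b}{\beta-1},\qquad J_\beta=[0,M],\qquad D=\{0,\ldots,b\}^{\N}.$$
A sequence $a\in D$ is a {\it $\beta$-expansion} of the number $X(a)=\sum_{i\ge1}a_i\beta^{-i}\in J_\beta$. If $a_1=k$, then $X(a)$ lies in
$$I_k=\left[\frac{k}{\beta},\frac{k+M}{\beta}\right].$$
The intervals $I_0,\ldots,I_b$ cover $J_\beta$, since $M>1$. No point lies in three of them, since $M<2$ when $b\ge2$. The {\it switch regions} and the {\it equality regions} are
$$S_k=I_{k-1}\cap I_k\quad(1\le k\le b),\qquad E_k=I_k\setminus(S_k\cup S_{k+1})\quad(0\le k\le b),$$
where $S_0=S_{b+1}=\varnothing$. Write $S=\bigcup_kS_k$ and $E=\bigcup_kE_k$.

The {\it random $\beta$-transformation} of Dajani and Kraaikamp [DK] tosses a coin whenever two digits are available. Let $\Omega=\{0,1\}^{\N}$, and let $\sigma$ denote the left shift on both $\Omega$ and $D$. For $(\omega,x)\in\Omega\times J_\beta$ set
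$$d_1(\omega,x)=\begin{cases}k,&x\in E_k,\\ k-1+\omega_1,&x\in S_k,\end{cases}
\qquad
K_\beta(\omega,x)=\begin{cases}(\omega,\beta x-d_1),&x\in E,\\ (\sigma\omega,\beta x-d_1),&x\in S.\end{cases}$$
Let $d_n=d_1\circ K_\beta^{n-1}$ and $\varphi=(d_1,d_2,\ldots):\Omega\times J_\beta\to D$. The second coordinate of $K_\beta^n(\omega,x)$ is $\beta^n(x-\sum_{i\le n}d_i\beta^{-i})$, and it stays bounded. Hence
\begin{equation}\label{value}
X(\varphi(\omega,x))=x.
\end{equation}

Two probability measures on $\Omega\times J_\beta$ are of interest. The first is $m_p\otimes\lambda$. Here $\lambda$ is normalized Lebesgue measure on $J_\beta$, and under $m_p$ the $\omega_i$ are independent and equal to $1$ with probability $p$. The second is identified by the following result, in which $\prob$ is the uniform product measure on $D$.

\begin{Theorem}[{[DdV1]}]\label{mme}
The map $K_\beta$ has a unique measure of maximal entropy $\nu_\beta$, and $\nu_\beta\circ\varphi^{-1}=\prob$.
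\end{Theorem}

The main theorem of Dajani and de Vries in [DdV2] says that $\nu_\beta$ and $m_p\otimes\lambda$ are mutually singular. They use Pelikan's theorem [Pel] to obtain an invariant density of bounded variation for an auxiliary skew product. They then prove ergodicity, bound the density from below, carry ergodicity over to $K_\beta$, and use the lower bound to distinguish the resulting measure from $\nu_\beta$. They also give separate arguments for Pisot numbers in $(1,2)$ and for a class of bases with a Markov partition. Explicit formulas for the density were later found by Kempton [Ke] for $p=1/2$ and by Suzuki [Su] for all $p$; see also Kalle and Maggioni [KM]. We know of no proof of singularity for general $\beta$ that avoids the invariant density.

Our aim is to give one. The idea is clearest for $p=1/2$. Prefixing a digit multiplies $\prob$ by $1/(b+1)$, while it multiplies the distribution of the digits under $m_{1/2}\otimes\lambda$ by $1/\beta$ or $1/(2\beta)$. If the two were not singular, the logarithm of the Radon--Nikod\'ym derivative, taken modulo $\log2$, would give an eigenfunction of the Bernoulli shift. This would force $(b+1)/\beta$ to be a power of $2$, whereas it lies strictly between $1$ and $2$. For general $p$ we first multiply the derivative by its mirror image.

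The ingredients have precedents. The reflection of digits is used in [DdV2]. Reducing a Jacobian modulo a multiplicative group is a classical device, as in Krieger's work on Markov shifts [Kr], and eigenvalues appear as an obstruction to the equivalence of measures in Hochman's paper [H]. What we add is the observation that this device settles the present problem for every $\beta$ and $p$.

Section 2 contains the change of variables and Section 3 the main theorem. Apart from standard measure theory, they use only Theorem~\ref{mme}, which serves to say what $\nu_\beta$ is. Section 4 is not needed for the main theorem. There we recover the results of [DdV2] on the invariant density. Section 5 contains two remarks.

\section{The distribution of the digits}

Let $Q=(m_p\otimes\lambda)\circ\varphi^{-1}$. For $x\in I_k$, the probability $q_k(x)=m_p\{\omega:d_1(\omega,x)=k\}$ equals
$$1\ \text{ on }E_k,\qquad p\ \text{ on }S_k,\qquad 1-p\ \text{ on }S_{k+1}.$$
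Define $w:D\to\{1,p,1-p\}$ and $r:D\to D$ by
$$w(a)=q_{a_1}(X(a)),\qquad r(a)=(b-a_1,b-a_2,\ldots).$$
We have $X(r(a))=M-X(a)$, and $x\mapsto M-x$ maps $E_k$, $S_k$, $S_{k+1}$ onto $E_{b-k}$, $S_{b-k+1}$, $S_{b-k}$ respectively. Thus $r$ preserves the value $1$ of $w$ and exchanges the values $p$ and $1-p$, so that
\begin{equation}\label{mirror}
w(a)\,w(r(a))\in\{1,\,p(1-p)\}\qquad\text{for all }a\in D.
\end{equation}

For a digit $k$ and $a\in D$, write $ka=(k,a_1,a_2,\ldots)$. For $B\subset D$, write $kB=\{ka:a\in B\}$.

\begin{Lemma}\label{change}
For every digit $k$ and every Borel set $B\subset D$,
$$Q(kB)=\frac1\beta\int_B w(ka)\,dQ(a).$$
\end{Lemma}

\noindent{\bf Proof.} Fix $x$ and write $K_\beta(\omega,x)=(\omega',\beta x-d_1)$. Either $d_1$ is constant and $\omega'=\omega$, or $d_1$ depends only on $\omega_1$ and $\omega'=\sigma\omega$. In both cases,
\begin{equation}\label{fresh}
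\text{under $m_p$, the sequence $\omega'$ has law $m_p$ and is independent of $d_1$.}
\end{equation}
Hence, for $x\in I_k$,
$$m_p\{\omega:\varphi(\omega,x)\in kB\}=q_k(x)\,m_p\{\omega:\varphi(\omega,\beta x-k)\in B\},$$
and for $x\notin I_k$ the left side is zero. Integrating over $x$ and substituting $y=\beta x-k$ gives
$$Q(kB)=\frac1\beta\int_{\varphi^{-1}B}q_k\Big(\frac{k+y}{\beta}\Big)\,d(m_p\otimes\lambda)(\omega,y).$$
By (\ref{value}), the integrand is $w(ka)$ with $a=\varphi(\omega,y)$.
\hfill$\Box$

\section{Main Theorem}

In this section ``a.e.'' refers to $\prob$. The maps $\sigma$ and $r$ commute and preserve $\prob$, so an identity that holds a.e.\ may be composed with either. We use the zero--one law in the following familiar form.

\begin{Lemma}\label{zeroone}
Let $g:D\to\mathbb C$ be bounded and measurable. If $g=\zeta\cdot(g\circ\sigma)$ a.e.\ for some $\zeta\in\mathbb C$, then $g$ is constant a.e.
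\end{Lemma}

\noindent{\bf Proof.} Since $g=\zeta^n\cdot(g\circ\sigma^n)$ a.e., $g$ is independent of $a_1,\ldots,a_n$ for every $n$. So $g-\int g\,d\prob$ has integral zero over every cylinder, and therefore vanishes a.e.
\hfill$\Box$

\begin{Theorem}\label{main}
For every non-integer $\beta>1$ and every $p\in(0,1)$, we have $\nu_\beta\perp m_p\otimes\lambda$.
\end{Theorem}

\noindent{\bf Proof.} The images of the two measures under $\varphi$ are $\prob$ and $Q$, so it suffices to prove $Q\perp\prob$. Let $f$ be the density of the absolutely continuous part of $Q$ with respect to $\prob$. We must show that $f=0$ a.e.

Both sides of Lemma~\ref{change} are measures in $B$, and we compare their absolutely continuous parts. Since $\prob(kB)=\prob(B)/(b+1)$, the density on the left is $f(ka)/(b+1)$. On the right it is $w(ka)f(a)/\beta$. These agree a.e.\ for each $k$, which means that
\begin{equation}\label{cocycle}
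f=\theta\,w\cdot(f\circ\sigma)\quad\text{a.e.},\qquad\text{where }\ \theta=\frac{b+1}{\beta}.
\end{equation}
As $w>0$, Lemma~\ref{zeroone} applies with $\zeta=1$ to the indicator of $\{f>0\}$. So either $f=0$ a.e.\ or $f>0$ a.e.

Suppose that $f>0$ a.e. Then $F=f\cdot(f\circ r)$ is positive and finite a.e., and (\ref{cocycle}) gives
$$F=\theta^2\,w\cdot(w\circ r)\cdot(F\circ\sigma)\quad\text{a.e.}$$
Put $c=-\log(p(1-p))$. By (\ref{mirror}), $\log(w\cdot(w\circ r))$ is everywhere $0$ or $-c$. Hence the function $g=\exp(2\pi i\,c^{-1}\log F)$ satisfies
$$g=\zeta\cdot(g\circ\sigma)\quad\text{a.e.},\qquad\text{where }\ \zeta=\exp(2\pi i\,c^{-1}\log\theta^2).$$
By Lemma~\ref{zeroone}, $g$ is a.e.\ a constant of modulus one. Thus $\zeta=1$, that is, $\log\theta^2$ is an integer multiple of $c$. But $\beta<b+1\le2b<2\beta$ and $p(1-p)\le1/4$, so
$$0<\log\theta^2<\log4\le c.$$
This is a contradiction.
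\hfill$\Box$

\section{The invariant density}

We now turn to the other general result of [DdV2], the existence and uniqueness of an absolutely continuous invariant measure. The density below is the one found in [Ke] and [Su]. We verify it by a telescoping sum of the kind used by Parry [P] for the greedy map; compare also [KM]. The same sum yields ergodicity. In this section, functions on $J_\beta$ are identified if they agree Lebesgue almost everywhere.

Let $d^+(x)$ and $d^-(x)$ be the largest and the smallest $k$ with $x\in I_k$. The {\it greedy} and {\it lazy} maps are $Tx=\beta x-d^+(x)$ and $Lx=\beta x-d^-(x)$. Let $P_T$ and $P_L$ be their transfer operators, and put $P=pP_T+(1-p)P_L$. Thus
$$\int (Ph)\,g\,dx=\int h\cdot\big(p\,g\circ T+(1-p)\,g\circ L\big)\,dx$$
for integrable $h$ and bounded $g$. By (\ref{fresh}), $K_\beta$ maps $m_p\otimes h\,dx$ to $m_p\otimes(Ph)\,dx$.

\begin{Lemma}\label{density}
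{\rm (i)} There is a function $h$, bounded above and below by positive constants, such that $Ph=h$.

{\rm (ii)} If $g$ is bounded and measurable and $g=p\,g\circ T+(1-p)\,g\circ L$, then $g$ is constant.
\end{Lemma}

\noindent{\bf Proof.} Write $\chi_t=1_{[0,t]}$, $u=1_{[0,1]}$ and $v=1_{[M-1,M]}$. Every branch of $T$ except the last has image $[0,1)$. The first branch of $L$ has image $[0,M]$, and the others have image $(M-1,M]$. Counting preimages in $[0,t]$, we get
\begin{equation}\label{step}
\beta P_T\chi_t=d^+(t)\,u+\chi_{Tt},\qquad \beta P_L\chi_t=d^-(t)\,v+\chi_{Lt}.
\end{equation}
Starting from $t_0=t\in J_\beta$, let $t_{n+1}$ be $Tt_n$ or $Lt_n$ with probabilities $p$ and $1-p$, independently at each step. Define
$$H_t=\sum_{n\ge0}\frac{\E\chi_{t_n}}{\beta^{n}},\qquad \gamma(t)=(1-p)\sum_{n\ge0}\frac{\E\,d^-(t_n)}{\beta^{n+1}}.$$
The function $H_t$ is bounded. Apply (\ref{step}) term by term. The sum telescopes to
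$$H_t-PH_t=\chi_t-\alpha(t)u-\gamma(t)v$$
for some number $\alpha(t)$. The left side has integral zero, so $\alpha(t)=t-\gamma(t)$. Therefore
\begin{equation}\label{telescope}
H_t-PH_t=\chi_t-tu+\gamma(t)(u-v),\qquad H_1-PH_1=\gamma(1)(u-v).
\end{equation}
The lazy expansion of $1$ has a nonzero digit, say $d^-(L^n1)\ge1$. Then $L^{n+1}1>M-1$. Considering the event that the first $n+1$ steps are lazy, we see that both the number $\gamma(1)$ and the values of $H_1$ on $[0,M-1]$ are at least $((1-p)/\beta)^{n+1}$.

(i) Let $H_1'$ and $\gamma'(1)>0$ be defined like $H_1$ and $\gamma(1)$, with $1-p$ in place of $p$. Put $G(x)=H_1'(M-x)$. The reflection $x\mapsto M-x$ conjugates $T$ to $L$ and exchanges $u$ and $v$. So (\ref{telescope}) gives $G-PG=\gamma'(1)(v-u)$, and
$$h=\gamma'(1)H_1+\gamma(1)G$$
satisfies $Ph=h$. It is bounded away from zero because $H_1$ is so on $[0,M-1]$ and $G\ge v$.

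(ii) The hypothesis gives $\int(H_t-PH_t)\,g\,dx=0$ for all $t$. Since $\gamma(1)>0$, the second identity in (\ref{telescope}) yields $\int(u-v)\,g\,dx=0$. The first then yields $\int_0^tg\,dx=t\int_0^1g\,dx$ for every $t\in J_\beta$. Hence $g$ is constant.
\hfill$\Box$

\begin{Theorem}\label{acim}
Exactly one $K_\beta$-invariant probability measure is absolutely continuous with respect to $m_p\otimes\lambda$. It is ergodic and has the form $m_p\otimes\mu_{\beta,p}$, where $d\mu_{\beta,p}/d\lambda$ is bounded above and below by positive constants.
\end{Theorem}

\noindent{\bf Proof.} Let $\mu_{\beta,p}$ be the normalization of $h\,dx$. By Lemma~\ref{density}(i), $m_p\otimes\mu_{\beta,p}$ is invariant and equivalent to $m=m_p\otimes\lambda$. Uniqueness will follow from ergodicity, which we now prove.

Let $A$ be a Borel set with $K_\beta^{-1}A=A$, and put $g_A(x)=m_p\{\omega:(\omega,x)\in A\}$. By (\ref{fresh}), $g_A$ satisfies the equation of Lemma~\ref{density}(ii). So $g_A=m(A)$ almost everywhere.

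Apply this first to the set $Z$ of points that visit $\Omega\times S$ infinitely often. By Poincar\'e recurrence, $g_Z=1$ almost everywhere on $S$, so $m(Z)=1$. On $Z$, the point $(\omega,x)$ is a Borel function of its digits. Indeed, the digits give the second coordinates of the whole orbit by (\ref{value}), and the digit chosen at the $j$th visit to $S$ gives $\omega_j$. Thus the digits generate the Borel $\sigma$-algebra modulo $m$.

Now let $A$ be any invariant set, and let $C=\{d_1=a_1,\ldots,d_n=a_n\}$. Fix $x$ for which the section of $C$ at $x$ is not empty. By (\ref{fresh}) and induction, the conditional probability of $A=K_\beta^{-n}A$ given $x$ and $C$ is
$$g_A\Big(\beta^nx-\sum_{i\le n}a_i\beta^{n-i}\Big),$$
which equals $m(A)$ for almost every such $x$. Hence $m(A\cap C)=m(A)m(C)$. So $A$ is independent of the digits, and therefore of itself. It follows that $m(A)\in\{0,1\}$.
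\hfill$\Box$

\section{Final remarks}

1. The reflection in Section 3 replaces the two weights $p$ and $1-p$, which usually generate a dense subgroup of the positive reals, by the single weight $p(1-p)$. The inequality $\theta^2<4\le1/(p(1-p))$ then leaves no room for an exceptional pair $(\beta,p)$.

\medskip
2. The projection of $\nu_\beta$ to $J_\beta$ is the Bernoulli convolution $\prob\circ X^{-1}$. The proof of Theorem~\ref{main} takes place on $D$ and works whether or not this projection is absolutely continuous. It gives no information on that question.

\end{document}
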